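\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\half}{\tfrac{1}{2}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Smallest projections of the cross-polytope]%
      {Smallest projections of the cross-polytope \\ and of $\ell_p$-balls}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

In this paper, we determine the $k$-dimensional orthogonal projections of
smallest volume of the $n$-dimensional cross-polytope for all $n \ge 5k$.
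This extends results of Barthe~\cite{Barthe01}, who treated the case that
$k$ divides~$n$, and of Ivanov~\cite{Ivanov21}, who treated the case $k = 2$.
We obtain the corresponding result for the unit ball~$B_p^n$ of~$\ell_p^n$,
$1 < p < 2$, when $n/k$ exceeds a threshold that depends only on~$p$, and we
find the exact asymptotics of this threshold as $p \to 2$.

The problem is as follows. Let $1 \le p < 2$ and $\beta = 1/p - 1/2$, and write
$n = Nk + r$ with $0 \le r < k$. Divide the coordinates into $k$~blocks, of which
$r$ have size~$N+1$ and the others have size~$N$. The vectors that are constant on
each block form a $k$-dimensional subspace. We call it, and its images under
sign changes of the coordinates, {\em balanced}. One would like to know whether
\begin{equation} \label{E:main}
  \vol (P_L B_p^n) \ge \bigl(N^{k-r} (N+1)^r\bigr)^{-\beta} \vol (B_p^k)
\end{equation}
for all $k$-dimensional subspaces $L \subset \R^n$, where $P_L$ is the
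orthogonal projection onto~$L$. Balanced subspaces give equality.
For the cross-polytope~$B_1^n$, the problem of the smallest projection is
recorded as open in~\cite{Ivanov26}; see~\cite{NT} for a survey.

Let us recall what is known. Barthe's reverse Brascamp--Lieb
inequality~\cite{Barthe98} gives~\eqref{E:main} with the factor $(n/k)^{-\beta k}$,
see~\cite{Barthe01}. This is sharp only when $r = 0$.
For $k = n-1$, the question reduces to a Khinchine inequality~\cite{BN},
and \eqref{E:main} holds for $p = 1$ by~\cite{Ball95} and for $p$ very close to~$1$
by~\cite{ENT}. For $p = 1$, one can also pass to the polar body, which is a
section of the cube. Mahler's inequality for symmetric bodies and Ball's
bound~\cite{Ball89} together imply~\eqref{E:main} for $n \le 2k$.
(We recall that a proof of Mahler's inequality was announced in~2026; we do not use it.)
For $n > 2k$, this route also needs the sharp bound for sections that is
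conjectured in~\cite{IT}, and for $p > 1$ it is not sharp. As far as we know,
no case with $k \ge 3$, $n > 2k$ and $r \neq 0$ has been settled, for any~$p$.

We prove~\eqref{E:main}, with equality only for balanced subspaces,
when $p = 1$ and $n \ge 5k$ (Theorem~\ref{T:cross}), and for
general~$p$ when $N \ge 10p/(2-p)$ (Theorem~\ref{T:lp}). Some condition on~$N$
is necessary. If $N^*(p)$ is the least integer such that \eqref{E:main} holds
whenever $n \ge N^*(p)\,k$, then (Theorem~\ref{T:threshold})
\[ N^*(p) \sim \frac{8}{(\pi^2 - 4)(2-p)} \qquad\text{as $p \to 2$.} \]
The solution for the cross-polytope is thus not complete: our constants are
too weak to reach the range $n < 5k$.

The proof compares two error terms. To a subspace we attach a number
$\Delta \ge 0$, which measures how far the projections of the coordinate
vectors are from being pairwise parallel or orthogonal. Barthe's argument
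falls short of~\eqref{E:main} by at most a multiple of~$\Delta/N$ in the
logarithm; this is a statement about rounding to integers. On the other hand,
his argument can be made to gain a multiple of~$\Delta$, with a factor that
depends neither on~$k$ nor on~$n$. Stability versions of inequalities of this
type, with constants depending on the dimension, were obtained in~\cite{BFH}.

\section{Basics}

Throughout, $1 \le p < 2$ and $\beta = 1/p - 1/2$. We let $N$ be a positive
integer and put $\ell = \log(1 + 1/N)$.

\begin{Definition}
  A {\em frame} is a sequence $v = (v_1, \dots, v_n)$ of vectors spanning~$\R^k$.
  We set $S(v) = \sum_i v_i v_i^\top$ and
  \[ K(v) = \Bigl\{\sum_i \lambda_i v_i : \lambda \in B_p^n\Bigr\} \,, \qquad
     V(v) = \frac{\vol K(v)}{\vol (B_p^k) \sqrt{\det S(v)}} \,.
  \]
  The {\em weight} of~$v_i$ is $c_i = v_i^\top S(v)^{-1} v_i$. The frame is
  {\em normalised} if $S(v) = I$.
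\end{Definition}

The number~$V(v)$ and the weights are invariant under~$\GL(k, \R)$, and applying
$S(v)^{-1/2}$ makes a frame normalised. The weights lie in~$[0,1]$ and add up to~$k$.
Deleting~$v_i$ multiplies $\det S(v)$ by~$1 - c_i$, and repeating it multiplies
$\det S(v)$ by~$1 + c_i$.

If we identify $L$ isometrically with~$\R^k$, then the projections~$v_i$ of the
standard basis vectors form a normalised frame with $K(v) = P_L B_p^n$.
For any frame and any~$N$, we define
\[ D_N(v) = \log V(v) + \beta \bigl(k \log N + (n - Nk) \ell\bigr) \,. \]
When $N = \lfloor n/k \rfloor$, inequality~\eqref{E:main} says that $D_N(v) \ge 0$.
It will be important that $N$ can be kept fixed while $n$ varies.

\begin{Lemma} \label{L:blocks}
  Let $v$ be a normalised frame of nonzero vectors, any two of which are parallel
  or orthogonal. Then $D_N(v) \ge 0$. Equality holds if and only if each class
  of parallel vectors has $N$ or~$N+1$ members, and these agree up to sign.
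\end{Lemma}
\begin{proof}
  There are $k$ classes, say of sizes $n_1, \dots, n_k$, and we can assume that
  they lie on the coordinate axes. The lengths of the vectors in the $j$th class
  form a Euclidean unit vector in~$\R^{n_j}$. Its norm in the dual of~$\ell_p^{n_j}$
  is at least~$n_j^{-\beta}$, with equality only if the lengths are equal.
  By H\"older's inequality, $V(v)$ is the product of these $k$ norms. It remains to
  note that $\log n_j \le \log N + (n_j - N)\ell$, with equality exactly for
  $n_j \in \{N, N+1\}$.
\end{proof}

We write $\gamma$ for the standard Gaussian density on~$\R$, and $X$, $X'$ for
independent standard Gaussian variables. Let $h_0, h_1, \dots$ be the orthonormal
Hermite polynomials. Recall that $h_j' = \sqrt{j}\,h_{j-1}$ and
$(\gamma h_{j-1})' = -\sqrt{j}\,\gamma h_j$. If $Y_1$, $Y_2$ are jointly
Gaussian standard variables with correlation~$\rho$, then
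\begin{equation} \label{E:Mehler}
  \E\, h_l(Y_1) h_{l'}(Y_2) = \delta_{ll'}\, \rho^l \,.
\end{equation}

\section{The Defect}

In this section and the next, $v$ is a normalised frame of nonzero vectors.
We write $v_i = \sqrt{c_i}\,u_i$ and $\rho_{ij} = \langle u_i, u_j \rangle$. Then
\begin{equation} \label{E:iso}
  \sum_i c_i u_i u_i^\top = I \qquad\text{and}\qquad
  \sum_j c_j \rho_{ij}^2 = 1 \quad\text{for all $i$.}
\end{equation}

\begin{Definition}
  The {\em defect} of~$v$ is
  $\Delta = \sum_{i,j} c_i c_j \rho_{ij}^2 (1 - \rho_{ij}^2)$.
\end{Definition}

The defect vanishes exactly for the frames in Lemma~\ref{L:blocks}. Put
\[ \kappa_N = (N+1)\ell - 1 = \int_0^1 \frac{1-s}{N+s}\,ds
   \qquad\text{and}\qquad \theta_N = \kappa_N + \half \kappa_N^2 \,.
\]
Both decrease with~$N$ and are asymptotic to~$1/(2N)$, and $\kappa_N < 1/(2N)$.
The next lemma is the place where integrality enters.

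\begin{Lemma} \label{L:round}
  We have
  \[ -\sum_i c_i \log c_i \le k \log N + (n - Nk)\ell + \theta_N \Delta \,. \]
\end{Lemma}
\begin{proof}
  We drop the index~$N$ and set $\chi(w) = \log w - (1+\kappa)(w-1)$. Since
  $\log y - \log N - (y-N)\ell = \chi\bigl(y/(N+1)\bigr)$, the claim is that
  \[ \sum_j c_j\, \chi\Bigl(\frac{1}{(N+1)c_j}\Bigr) \le \theta \Delta \,. \]
  Substitute $c_j = \sum_i c_i c_j \rho_{ij}^2$ for the first factor on the left.
  Fix~$i$, discard the indices~$j$ with $\rho_{ij} = 0$, and put
  $x_j = \rho_{ij}^2 \in (0,1]$ and $z_j = (N+1) c_j x_j$. Then $\sum_j z_j = N+1$,
  and it suffices to prove that
  \[ \sum_j F(z_j, x_j) \le 0 \,, \qquad\text{where}\quad
     F(z,x) = z \bigl(\chi(x/z) - \theta(1-x)\bigr) \,.
  \]

  For $z \ge 1$, we have $\partial F/\partial x = z/x - 1 - \kappa + \theta z \ge 0$, so
  \begin{equation} \label{E:large}
    F(z,x) \le g(z) := -z \log z + (1+\kappa)(z-1) \,.
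  \end{equation}
  For $z \le 1$, we claim that
  \begin{equation} \label{E:small}
    F(z,x) \le -\kappa z(1-z) \,.
  \end{equation}
  With $w = x/z$, this reads $\chi(w) - \theta(1 - zw) + \kappa(1-z) \le 0$.
  For fixed~$w$, the left hand side is affine in~$z$, so we only need to check the
  endpoints of the interval $0 \le z \le \min\{1, 1/w\}$. At $z = 0$, we use
  $\chi(w) \le \kappa - \log(1+\kappa) \le \theta - \kappa$. At the other endpoint,
  we use $\chi(w) \le \kappa(1-w)$. This gives the upper bound
  $(\kappa - \theta)(1-w) \le 0$ if $w \le 1$, and $\kappa(2 - w - 1/w) \le 0$
  if $w \ge 1$.

  Now let $J = \{j : z_j > 1\}$ and $u = \sum_{j \in J} (z_j - 1)$. Note that
  $\#J \le N$. The function~$g$ is concave and vanishes at $1$ and~$1 + 1/N$.
  Adding $N - \#J$ terms equal to~$g(1)$, we obtain from~\eqref{E:large} that
  \[ \sum_{j \in J} F(z_j, x_j) \le N g(1 + u/N) \,. \]
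  If $u \ge 1$, the right hand side is not positive, and we are done
  by~\eqref{E:small}. So let $0 \le u < 1$. The function
  $s \mapsto N g(1 + s/N) - \kappa s(1-s)$ has a double zero at~$0$, a zero at~$1$
  and positive third derivative. Hence it is not positive on~$[0,1]$, and the
  terms with $j \in J$ contribute at most~$\kappa u(1-u)$.

  The other~$z_j$ lie in~$(0,1]$, and their sum is congruent to~$-u$ modulo~$1$.
  The $1$-periodic function that equals $s(1-s)$ on~$[0,1]$ is even and
  subadditive. Therefore $\sum_{j \notin J} z_j(1 - z_j) \ge u(1-u)$, and
  by~\eqref{E:small} these terms contribute at most~$-\kappa u(1-u)$.
\end{proof}

We also need a refinement of the inequality
$\log \det \sum_i c_i e^{s_i} u_i u_i^\top \ge \sum_i c_i s_i$ of Ball and Barthe.
Define the even convex function
\begin{equation} \label{E:phi}
  \varphi(s) = e^{-|s|} - 1 + |s|
     = \frac{1}{2\pi} \int_\R \bigl|e^{\sqrt{-1}\,s\xi} - 1\bigr|^2
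         \frac{d\xi}{\xi^2 (1 + \xi^2)} \,.
\end{equation}

\begin{Lemma} \label{L:det}
  For all real $s_1, \dots, s_n$, we have
  \[ \log \det \sum_i c_i e^{s_i} u_i u_i^\top
       \ge \sum_i c_i s_i + \half \sum_{i,j} c_i c_j \rho_{ij}^2\, \varphi(s_i - s_j) \,.
  \]
\end{Lemma}
\begin{proof}
  Let $b_1, \dots, b_k$ be an orthonormal basis of eigenvectors of the matrix on the
  left, with eigenvalues~$e^{\sigma_a}$, and put $w_{ia} = c_i \langle u_i, b_a \rangle^2$.
  Then $\sum_a w_{ia} = c_i$ and
  $\sum_i w_{ia} = \sum_i w_{ia} e^{s_i - \sigma_a} = 1$, whence
  \[ \sum_a \sigma_a - \sum_i c_i s_i
       = \sum_{i,a} w_{ia} \bigl(e^{s_i - \sigma_a} - 1 - (s_i - \sigma_a)\bigr)
       \ge \sum_{i,a} w_{ia}\, \varphi(s_i - \sigma_a) \,.
  \]
  For a real function~$g$, set $Q = \sum_a g(\sigma_a) b_a b_a^\top$ and
  $R = \sum_i c_i g(s_i) u_i u_i^\top$. By~\eqref{E:iso},
  \begin{align*}
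    \sum_{i,a} w_{ia} \bigl(g(s_i) - g(\sigma_a)\bigr)^2
      &= \sum_i c_i g(s_i)^2 - 2 \tr (QR) + \tr Q^2 \\
      &\ge \sum_i c_i g(s_i)^2 - \tr R^2 \\
      &= \half \sum_{i,j} c_i c_j \rho_{ij}^2 \bigl(g(s_i) - g(s_j)\bigr)^2 \,.
  \end{align*}
  We apply this to $g(s) = \cos s\xi$ and $g(s) = \sin s\xi$, add, and integrate
  over~$\xi$ as in~\eqref{E:phi}.
\end{proof}

\section{The Volume Inequality}

Let $C = 2\Gamma(1 + 1/p)$, so that $f(x) = e^{-|x|^p}/C$ is a probability
density. Let $T$ be the odd increasing function such that $T(X)$ has density~$f$, and put
\[ \omega(y) = |T(y)|^p - \half y^2 \,, \qquad
   \psi(y) = p \sgn(y)\, |T(y)|^{p-1} \,.
\]
Then $T' = C e^{\omega}/\sqrt{2\pi}$. The variables $|T(X)|^p$ and~$X^2/2$ are
increasing functions of~$|X|$ and have Gamma distributions with shape parameters
$1/p$ and~$1/2$. The first distribution stochastically dominates the second,
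so $\omega \ge 0$. We also see that $\E\,\omega(X) = \beta$.

\begin{Definition}
  For $0 < t < 1$, let
  \[ m(w) = \E\, \psi\bigl(\sqrt{t}\,w + \sqrt{1-t}\,X\bigr) \,, \qquad
     M = p \Bigl(\frac{2}{C\sqrt{1-t}}\Bigr)^{2-p} .
  \]
  Write $m = \sum_l m_l h_l$; only odd~$l$ occur. We set
  \[ \alpha_1 = \half\, \E\, \varphi\bigl(\omega(X) - \omega(X')\bigr)
     \qquad\text{and}\qquad
     \alpha_2(t) = \frac{1}{2M} \sum_{l \ge 3} m_l^2 \,.
  \]
\end{Definition}

These constants depend only on $p$ and~$t$. The following lemma, without its
last term, is Barthe's inequality, and the map~$\Phi$ in the proof is the one
from~\cite{Barthe98}.

\begin{Lemma} \label{L:volume}
  Let $\lambda = (\min_i c_i/\max_i c_i)^{2\beta}$. Then for $0 < t < 1$,
  \[ \log V(v) \ge \beta \sum_i c_i \log c_i
                    + \bigl(\alpha_1 + \lambda\, \alpha_2(t)\bigr) \Delta \,.
  \]
\end{Lemma}
\begin{proof}
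  Let $\|\cdot\|$ be the norm with unit ball~$K(v)$. Then
  $\int_{\R^k} e^{-\|x\|^p}\,dx = C^k V(v)$. Put $a_i = c_i^\beta$.
  Since $c_i a_i u_i = c_i^{1/p} v_i$, we have for all real~$x_i$ that
  \begin{equation} \label{E:norm}
    \Bigl\| \sum_i c_i a_i x_i u_i \Bigr\|^p \le \sum_i c_i |x_i|^p \,.
  \end{equation}
  The map $\Phi(y) = \sum_i c_i a_i T(\langle u_i, y \rangle) u_i$ has positive
  definite derivative, so it is injective. Let $Y$ be a standard Gaussian vector
  in~$\R^k$ and $Y_i = \langle u_i, Y \rangle$. The substitution $x = \Phi(y)$ and
  Jensen's inequality give
  \begin{equation} \label{E:Jensen}
    \log V(v) \ge \frac{k}{2} + \E \log \det \sum_i c_i e^{s_i} u_i u_i^\top
                   - \E\, \|\Phi(Y)\|^p \,,
  \end{equation}
  where $s_i = \log a_i + \omega(Y_i)$. We estimate the two expectations in turn.

  (1) Fix $\xi \in \R$ and expand the even function
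  $g = \exp(\sqrt{-1}\,\xi\omega)$ as $\sum_l g_l h_l$. If $\zeta$, $\zeta'$ have absolute
  value~$1$, then by~\eqref{E:Mehler},
  \begin{align*}
    \E\, |\zeta g(Y_i) - \zeta' g(Y_j)|^2
      &\ge 2 \sum_{l \ge 2} |g_l|^2 (1 - |\rho_{ij}|^l) \\
      &\ge (1 - \rho_{ij}^2)\, \E\, |g(X) - g(X')|^2 \,.
  \end{align*}
  Integrating as in~\eqref{E:phi}, we find
  $\E\, \varphi(s_i - s_j) \ge 2\alpha_1 (1 - \rho_{ij}^2)$. So Lemma~\ref{L:det} yields
  \begin{equation} \label{E:gain1}
    \E \log \det \sum_i c_i e^{s_i} u_i u_i^\top
      \ge \beta \sum_i c_i \log c_i + k\beta + \alpha_1 \Delta \,.
  \end{equation}

  (2) Applied directly, \eqref{E:norm} gives $\E\,\|\Phi(Y)\|^p \le k/p$. We improve
  on this by adding a suitable linear relation among the~$u_i$. Write
  $Y = \sqrt{t}\,W + \sqrt{1-t}\,W'$ with independent standard Gaussian vectors
  $W$ and~$W'$, and let $W_i = \langle u_i, W \rangle$.

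  Conditionally on~$W$, the variable $U = T(Y_i)$ has a density bounded by
  $B = 1/(C\sqrt{1-t})$, because $T' \ge C/\sqrt{2\pi}$. The second derivative of
  $d \mapsto \E(|U - d|^p \mid W)$ is then at most $M = p(2B)^{2-p}$. For $p = 1$
  this is clear. For $p > 1$, it follows from
  \[ \E\bigl(|U - d|^{p-2} \bigm| W\bigr) \le B \int_{|x| \le 1/(2B)} |x|^{p-2}\,dx
       = \frac{(2B)^{2-p}}{p-1} \,.
  \]
  Therefore, for any function~$d$ of~$W$,
  \begin{equation} \label{E:Taylor}
    \E\bigl(|U - d|^p \bigm| W\bigr)
      \le \E\bigl(|U|^p \bigm| W\bigr) - m(W_i)\,d + \half M d^2 \,.
  \end{equation}

  We give $\R^n$ the norm $|b|_c^2 = \sum_i c_i b_i^2$ and let $\Pi$ be the orthogonal
  projection onto $\{\delta : \sum_i c_i \delta_i u_i = 0\}$. By~\eqref{E:iso},
  $|\Pi b|_c^2 = |b|_c^2 - |\sum_i c_i b_i u_i|^2$. Now take $b_i = m(W_i)/a_i$ and
  $\delta = (a_{\min}^2/M)\, \Pi b$. Then
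  \[ \Phi(Y) = \sum_i c_i a_i \bigl(T(Y_i) - \delta_i/a_i\bigr) u_i \,, \]
  and \eqref{E:norm} and~\eqref{E:Taylor} show that
  \[ \E\, \|\Phi(Y)\|^p
       \le \frac{k}{p} - \E \sum_i c_i b_i \delta_i + \frac{M}{2 a_{\min}^2}\, \E\, |\delta|_c^2
       = \frac{k}{p} - \frac{a_{\min}^2}{2M}\, \E\, |\Pi b|_c^2 \,.
  \]
  Using \eqref{E:Mehler}, \eqref{E:iso} and $2/(a_i a_j) \le a_i^{-2} + a_j^{-2}$, we obtain
  \begin{align*}
    \E\, |\Pi b|_c^2
      &= \sum_{\text{$l$ odd}} m_l^2 \Bigl(\sum_i \frac{c_i}{a_i^2}
            - \sum_{i,j} \frac{c_i c_j}{a_i a_j}\, \rho_{ij}^{l+1}\Bigr) \\
      &\ge \sum_{\text{$l$ odd}} m_l^2 \sum_{i,j} \frac{c_i c_j}{a_i^2}
            \bigl(\rho_{ij}^2 - \rho_{ij}^{l+1}\bigr)
       \ge \frac{\Delta}{a_{\max}^2} \sum_{l \ge 3} m_l^2 \,.
  \end{align*}
  So $\E\,\|\Phi(Y)\|^p \le k/p - \lambda\,\alpha_2(t) \Delta$. We insert this
  and~\eqref{E:gain1} into~\eqref{E:Jensen} and use $1/2 + \beta = 1/p$.
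\end{proof}

\begin{Corollary} \label{C:criterion}
  If $\alpha_1 + \lambda\,\alpha_2(t) > \beta\theta_N$ for some~$t$, then $D_N(v) \ge 0$.
  Equality holds only for the frames described in the last sentence of
  Lemma~\ref{L:blocks}.
\end{Corollary}
\begin{proof}
  Lemmas~\ref{L:round} and~\ref{L:volume} give
  $D_N(v) \ge (\alpha_1 + \lambda\,\alpha_2(t) - \beta\theta_N)\Delta$.
  If $D_N(v) = 0$, then $\Delta = 0$, and Lemma~\ref{L:blocks} applies.
\end{proof}

\section{Projections of the Cross-Polytope}

In this section, $p = 1$, so that $\beta = 1/2$ and $C = 2$.

\begin{Lemma} \label{L:constants}
  We have $\alpha_1 > 0.0336$ and $\alpha_2(0.91) > 0.0222$.
\end{Lemma}
\begin{proof}
  Put $G(y) = \int_y^\infty \gamma$ and $\eta = \gamma/G$. For $y \ge 0$, we have
  $T = -\log(2G)$ and $e^\omega = \eta/\eta(0)$. The function~$\eta$ is increasing and
  convex~\cite{Sampford}. In particular, $\omega(y)$ and~$y^2$ both increase with~$|y|$.
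  Since $|T(X)|$ is a standard exponential variable, this implies
  \[ \E\, |\omega(X) - \omega(X')|
       = \E\, \bigl||T(X)| - |T(X')|\bigr| - \half\, \E\, |X^2 - X'^2| = 1 - \frac{2}{\pi} \,.
  \]
  Next, $\int_y^\infty \gamma/\eta = \int_y^\infty G = \gamma(y) - yG(y)$, so
  \[ \E\, e^{-|\omega(X) - \omega(X')|}
       = 8 \int_0^\infty \gamma(y)^2 \bigl(\eta(y) - y\bigr)\,dy
       \ge \frac{2}{\sqrt{\pi}}\, \eta\Bigl(\frac{1}{\sqrt{\pi}}\Bigr) - \frac{2}{\pi} \,.
  \]
  Here we have used Jensen's inequality for the measure $\gamma(y)^2\,dy$
  on~$(0,\infty)$, which has mass~$1/(4\sqrt{\pi})$ and barycentre~$1/\sqrt{\pi}$.
  As $\eta(1/\sqrt{\pi}) = 1.1883\ldots$, we get
  $\alpha_1 > 1.188/\sqrt{\pi} - 2/\pi > 0.0336$.

  For the second constant, note that $\psi = \sgn$ and $M = 1/\sqrt{1-t}$.
  We have $m_1^2 = 2t/\pi$. Moreover, $\E\, m(X)^2$ is the expected product of the signs of
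  two standard Gaussian variables with correlation~$t$, which is $(2/\pi) \arcsin t$. Hence
  \[ \alpha_2(t) = \frac{\sqrt{1-t}}{\pi}\, (\arcsin t - t) \,, \]
  and $\arcsin 0.91 = 1.1432\ldots$ gives the claim.
\end{proof}

\begin{Theorem} \label{T:cross}
  Let $n = Nk + r$ with $N \ge 5$ and $0 \le r < k$. Then every $k$-dimensional
  subspace $L \subset \R^n$ satisfies
  \[ \vol (P_L B_1^n) \ge \frac{2^k}{k!\, \sqrt{N^{k-r} (N+1)^r}} \,, \]
  with equality if and only if $L$ is balanced.
\end{Theorem}
\begin{proof}
  Let $v$ be the frame associated to~$L$. Consider all frames that consist of
  members of~$v$, with arbitrary repetitions and omissions. They give only finitely
  many bodies~$K$, and $\det S$ grows at most polynomially with the length of the
  frame. So $D_N$ tends to infinity with the length, and it attains its minimum at
  one of these frames, say~$v'$.

  Deleting a vector of weight $c < 1$ does not enlarge~$K$, so it changes~$D_N$ by at
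  most $-\half \log(1-c) - \half \ell$. This is negative if $c < 1/(N+1)$.
  Repeating a vector of weight~$c$ leaves~$K$ unchanged, so it changes~$D_N$ by
  $-\half \log(1+c) + \half \ell$. This is negative if $c > 1/N$.
  Hence all weights of~$v'$ lie between $1/(N+1)$ and~$1/N$, and $\lambda \ge 5/6$
  for the normalisation of~$v'$. By Lemma~\ref{L:constants},
  \[ \alpha_1 + \lambda\,\alpha_2(0.91) > 0.052 > 0.0492 > \half \theta_5 \ge \beta\theta_N \,, \]
  where we have used $\kappa_5 = 6\log(6/5) - 1 = 0.09392\ldots$\,.
  Corollary~\ref{C:criterion} now shows that $D_N(v) \ge D_N(v') \ge 0$.

  If $D_N(v) = 0$, then $v$ is itself a minimum, and we can take $v' = v$.
  Corollary~\ref{C:criterion} then says that $L$ is balanced. The converse follows
  from Lemma~\ref{L:blocks}.
\end{proof}

\section{Projections of $\ell_p$-Balls}

We return to general~$p$. Repeating a vector now changes~$K$, but we can still
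delete vectors.

\begin{Lemma} \label{L:delete}
  Suppose that for some~$t$,
  \[ \alpha_1 + \Bigl(\frac{2\beta}{N+1}\Bigr)^{2\beta} \alpha_2(t) > \beta\theta_N \,. \]
  Then \eqref{E:main} holds for all $k$ and~$n$ with $\lfloor n/k \rfloor = N$, and
  equality holds only for balanced subspaces.
\end{Lemma}
\begin{proof}
  Let $v'$ minimise~$D_N$ among the spanning subsequences of the frame~$v$ associated
  to~$L$. If $v'$ had a weight $c < 2\beta/(N+1)$, then $1 - c > e^{-2\beta\ell}$ by
  Bernoulli's inequality, and deleting that vector would decrease~$D_N$.
  So $\lambda \ge (2\beta/(N+1))^{2\beta}$ for~$v'$, and we conclude as in the proof
  of Theorem~\ref{T:cross}.
\end{proof}

\begin{Theorem} \label{T:lp}
  If $1 \le p < 2$ and $\lfloor n/k \rfloor \ge 10p/(2-p)$, then \eqref{E:main} holds,
  with equality if and only if $L$ is balanced.
\end{Theorem}
\begin{proof}
  The expected distance between two independent Gamma variables of shape~$a$ is
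  \[ d(a) = \frac{1}{\pi} \int_\R \frac{1 - (1 + \xi^2)^{-a}}{\xi^2}\,d\xi \,. \]
  This is concave in~$a$, with $d(1/2) = 2/\pi$ and $d(1) = 1$. By the triangle inequality,
  \[ \E\, |\omega(X) - \omega(X')| \ge d(\half + \beta) - d(\half)
       \ge 2\beta \Bigl(1 - \frac{2}{\pi}\Bigr) > 0.72\,\beta \,.
  \]
  Jensen's inequality and $\varphi(s) \ge s^2/2 - |s|^3/6$ now give
  $\alpha_1 > \beta^2/9$. Our assumption is that $N \ge 5/\beta$. In particular
  $N \ge 10$, so $\theta_N < 41/(80N)$ and $\beta\theta_N < \beta^2/9$.
  Lemma~\ref{L:delete} applies.
\end{proof}

So $N^*(p)$ is finite. We now show that balanced subspaces are not always optimal.

\begin{Example} \label{Ex:fail}
  Let $k > N$ and $n = N(k+1)$. Divide the coordinates into $k+1$ blocks of size~$N$,
  and let $L$ consist of the vectors that are constant on each block and have
  coordinate sum zero. Then $P_L B_p^n$ is congruent to $N^{-\beta} K_0$, where $K_0$ is
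  the projection of~$B_p^{k+1}$ along the main diagonal. By the formula of Barthe
  and Naor~\cite{BN},
  \[ \frac{\vol K_0}{\vol B_p^k}
       = \frac{C}{2}\, \E\, \Bigl| \frac{\psi(X_0) + \dots + \psi(X_k)}{\sqrt{k+1}} \Bigr|
  \]
  with independent copies $X_i$ of~$X$. (To see this, integrate the absolute value of
  the derivative of $f(x_0) \cdots f(x_k)$ in the diagonal direction, and use that this
  function is unimodal on lines.) Since $\E\,\psi(X)^2 = p^2\, \Gamma(2 - 1/p)/\Gamma(1/p)$,
  the central limit theorem shows that the square of the ratio tends to
  \[ \frac{2}{\pi}\, \Gamma(1/p)\, \Gamma(2 - 1/p) = \frac{1 - 2\beta}{\cos \pi\beta} \]
  as $k \to \infty$. The factor in~\eqref{E:main} is $N^{-\beta k} e^{-\beta N \ell}$.
  So \eqref{E:main} fails for large~$k$ whenever
  \begin{equation} \label{E:fail}
    \frac{1}{2} \log \frac{1 - 2\beta}{\cos \pi\beta} < -\beta N \log\Bigl(1 + \frac{1}{N}\Bigr) \,.
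  \end{equation}
\end{Example}

The left hand side of~\eqref{E:fail} is $-\beta + \frac{\pi^2 - 4}{4}\beta^2 + O(\beta^3)$.
The same coefficient appears in Lemma~\ref{L:volume}, as we see next.

\begin{Lemma} \label{L:limit}
  We have
  \[ \liminf_{\beta \to 0} \frac{\alpha_1 + \alpha_2(1 - \beta^4)}{\beta^2}
       \ge \frac{\pi^2 - 4}{4} \,.
  \]
\end{Lemma}
\begin{proof}
  For $y \neq 0$, the functions $T$, $\omega$ and~$\psi$ are smooth in~$(\beta, y)$ near
  $\beta = 0$, where $T(y) = y/\sqrt{2}$, $\omega = 0$ and $\psi(y) = \sqrt{2}\,y$.
  We denote derivatives with respect to~$\beta$ at~$0$ by a dot. The derivative of
  $\log f$ with respect to~$\beta$ at~$0$, evaluated at $y/\sqrt{2}$, is
  \[ q(y) = y^2 \log(y^2/2) + \text{const.} = \sum_{j \ge 2} q_j h_j(y) \,, \]
  where only even~$j$ occur. Write $\dot{T} = \tau/\sqrt{2}$. Differentiating
  $\int_{T(y)}^\infty f = \int_y^\infty \gamma$, we find
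  $\gamma(y)\tau(y) = \int_y^\infty q\gamma$, and so $\tau = \sum_j q_j h_{j-1}/\sqrt{j}$.
  From $\omega = \log T' + \text{const.}$ and $\psi = -(\log f)' \circ T$, we obtain
  \[ \dot{\omega} = \tau' + \text{const.} \,, \qquad
     \dot{\psi} = \sqrt{2}\,(\tau - q') = -\sqrt{2} \sum_j \frac{j-1}{\sqrt{j}}\, q_j h_{j-1} \,.
  \]
  By Fatou's lemma,
  \[ \liminf \frac{\alpha_1}{\beta^2} \ge \frac{1}{4}\, \E\, \bigl(\tau'(X) - \tau'(X')\bigr)^2
       = \frac{1}{2} \sum_{j \ge 4} \frac{j-1}{j}\, q_j^2 \,.
  \]

  Now let $t = 1 - \beta^4$; then $M \to 2$. Comparison with the case $p = 1$ by
  stochastic domination shows that $|T(y)|^p$, and hence $\psi(y)$, is $O(1 + y^2)$
  uniformly in~$p$. So $m(w) = \psi(w) + O(\beta^2)$ for fixed $w \neq 0$, and
  $(m(w) - \sqrt{2}\,w)/\beta \to \dot{\psi}(w)$. We have
  \[ \beta^{-2} \sum_{l \ge 3} m_l^2
       = \E\, \Bigl(\frac{m(X) - \sqrt{2}\,X}{\beta} - b_\beta X\Bigr)^2
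  \]
  for a suitable number~$b_\beta$. We apply Fatou's lemma along subsequences on which
  $b_\beta$ converges in $[-\infty, \infty]$ and get
  \[ \liminf \frac{\alpha_2(t)}{\beta^2}
       \ge \frac{1}{4} \min_b \E\, \bigl(\dot{\psi}(X) - bX\bigr)^2
       = \frac{1}{2} \sum_{j \ge 4} \frac{(j-1)^2}{j}\, q_j^2 \,.
  \]

  The two bounds add up to $\half \sum_{j \ge 4} (j-1) q_j^2$. This sum does not change
  if we replace $q$ by $y^2 (\log y^2 - A)$, where $A = \E\, X^2 \log X^2$; the new
  function again has mean zero. Let
  $\nu = \E\, X^2 (\log X^2 - A)^2$. This is the variance of the logarithm of a Gamma
  variable of shape~$3/2$, so $\nu = \pi^2/2 - 4$. Then $\E\, q'(X)^2 = 4(\nu + 1)$, and
  integration by parts gives $\E\, q(X)^2 = 3\nu$ and $q_2 = \sqrt{2}$. Therefore
  \[ \sum_{j \ge 4} (j-1) q_j^2 = \E\, q'(X)^2 - \E\, q(X)^2 - q_2^2
       = \nu + 2 = \frac{\pi^2 - 4}{2} \,. \qedhere
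  \]
\end{proof}

\begin{Theorem} \label{T:threshold}
  We have $(2-p)\, N^*(p) \to 8/(\pi^2 - 4)$ as $p \to 2$.
\end{Theorem}
\begin{proof}
  Put $N_0 = 2/\bigl((\pi^2 - 4)\beta\bigr)$ and fix $0 < \varepsilon < 1$. Since
  $\beta \sim (2-p)/4$, we have to show that $N^*(p) \sim N_0$.

  The right hand side of~\eqref{E:fail} is $-\beta + \beta/(2N) + O(\beta/N^2)$.
  So \eqref{E:fail} holds for $N = \lfloor (1 - \varepsilon) N_0 \rfloor$ when $\beta$ is
  small, and then $N^*(p) > N$.

  Now let $N \ge (1 + \varepsilon) N_0$. If $N \ge 5/\beta$, then Theorem~\ref{T:lp}
  applies. For the remaining~$N$, the factor $(2\beta/(N+1))^{2\beta}$ tends to~$1$
  uniformly as $\beta \to 0$, and
  \[ \beta\theta_N < \frac{\beta}{2N}\Bigl(1 + \frac{1}{4N}\Bigr)
       \le \frac{1 + o(1)}{1 + \varepsilon} \cdot \frac{\pi^2 - 4}{4}\, \beta^2 \,.
  \]
  By Lemma~\ref{L:limit}, the hypothesis of Lemma~\ref{L:delete} is satisfied for
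  small~$\beta$. Hence $N^*(p) \le \lceil (1 + \varepsilon) N_0 \rceil$.
\end{proof}

\begin{Remark}
  For $p = 1$, the left hand side of~\eqref{E:fail} has to be read as its limit
  $\half \log(2/\pi)$, and \eqref{E:fail} holds for no~$N$. So Example~\ref{Ex:fail}
  is no obstruction to $N^*(1) = 1$. What we have proved is that $N^*(1) \le 5$.
\end{Remark}

\end{document}
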